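\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\len}{{\rm len}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf Decompositions of some Specht modules: an elementary proof}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip

\section*{Abstract}

Donkin and Geranios wrote a family of Specht modules, for Hecke algebras at $q=-1$, as direct sums of Young modules. Their proof uses quantum general linear groups and Steinberg's tensor product theorem. We give a short proof, over any field, which stays inside the Hecke algebra. It reduces each multiplicity to the question of whether the trivial module splits off a two-part permutation module.

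\section{Introduction}

Let $H(r)$ be the Hecke algebra of the symmetric group $\Sigma_r$ over a field $K$, with parameter $q$. A partition $\lambda$ of $r$ labels a permutation module $M(\lambda)$, an indecomposable summand $Y(\lambda)$ of it, called the Young module, and a Specht module $\Sp(\lambda)\subseteq Y(\lambda)$. By work of James \cite{James} and of Dipper and James, a Specht module can be decomposable only if $q=-1$. This value includes the symmetric groups in characteristic $2$.

For these groups, James found that $\Sp(5,1,1)$ decomposes, Murphy \cite{Murphy} determined the decomposable hooks, and Dodge and Fayers \cite{DF} found examples which are not hooks. Speyer \cite{Speyer} treated hooks for Hecke algebras. Donkin and Geranios \cite[Theorem 6.2]{DG} then considered the partitions obtained from a staircase $\sigma_m=(m,m-1,\ldots,1)$, $m\geq 2$, by adding $2u$ boxes to the first row and $2v$ boxes to the first column. They wrote each of these Specht modules as an explicit direct sum of Young modules. Bessenrodt, Bowman and Sutton \cite{BBS} later decomposed a larger family over $\mathbb C$, using graded representation theory. Geranios and Higgins \cite{GH} studied other parities of the first row and column in characteristic $2$.

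Here we give a simpler proof of the theorem of Donkin and Geranios, in its full generality (Theorem \ref{main}). We keep their plan, which is to compute one block component of a permutation module in two ways, using the equality of the trivial and sign modules at $q=-1$. We replace both computations.

The first computation finds the Young summands. In \cite{DG} their multiplicities are interpreted as dimensions of weight spaces of simple modules for a quantum general linear group. These are found using truncation functors, induction on $m$, the Frobenius morphism and Steinberg's theorem. We instead multiply by a column antisymmetriser. This turns the Young module into the trivial module and the permutation module into a two-part permutation module, and the answer is read off from a binomial coefficient. The second computation identifies the component with a Specht module. In \cite{DG} this is done by a further induction, with operators on symmetric functions attached to ``adapted'' partitions. We twist just one factor of the permutation module by the sign, after which a comparison of row lengths suffices.

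We quote three general results on Hecke algebras, stated in Section \ref{quoted}. Each of them, or its analogue for the quantum group, is also used in \cite{DG}. No result of \cite{DG} is assumed.

\begin{remark}
We claim no novelty for the statement of Proposition \ref{mult}. It is equivalent to the familiar rank one calculation for simple modules of the $q$-Schur algebra. For symmetric groups it can be deduced from Henke's two-part multiplicities \cite{Henke} and the row removal rule of Fang, Henke and Koenig \cite{FHK}. The tools in our direct proof are classical: the antisymmetriser is that of James' submodule theorem, and the homomorphisms are of the kind used in his kernel intersection theorem \cite{James,DJ1}.
\end{remark}

\section{Preliminaries}

\subsection{Combinatorics}

Compositions may have zero parts, and are extended by zeros when convenient. We write $|\gamma|$ for the sum of the parts of $\gamma$, $\unrhd$ for the dominance order, and $\tau'$ for the transpose of a partition $\tau$. The \emph{core} of a partition always means its $2$-core, that is, what remains after removing dominoes from the rim for as long as possible. It does not depend on the choices made.

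\begin{lemma}\label{core}
Let $\tau$ be a partition with core $\sigma_m$.

{\rm (i)} We have $\tau_i\geq m+1-i$ for all $i$.

{\rm (ii)} If $1\leq i\leq m$ and $\tau_{i+1}=m-i$, then $\tau_i\equiv m+1-i \pmod 2$.
\end{lemma}

\begin{proof}
A partition contains its core, which gives (i). If (ii) failed, we could remove dominoes from row $i$ until it had length $m-i$. The result would have core $\sigma_m$, contrary to (i).
\end{proof}

\subsection{Permutation modules}\label{perm}

The field $K$ has characteristic $p\geq 0$, and $q\in K$ is non-zero. Modules are finite dimensional left modules. The algebra $H(r)$ has its usual basis $T_g$, $g\in\Sigma_r$, and its generators $T_i=T_{(i,i+1)}$ satisfy $(T_i-q)(T_i+1)=0$. Each $T_i$ acts as $q$ on the trivial module $K$, and as $-1$ on the sign module $K_\sgn$. For a composition $\gamma$ of $r$, with Young subgroup $\Sigma_\gamma$, put
$$x_\gamma=\sum_{g\in\Sigma_\gamma}T_g,\qquad y_\gamma=\sum_{g\in\Sigma_\gamma}(-q)^{-\len(g)}T_g,\qquad M(\gamma)=H(r)x_\gamma .$$
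The module $M(\gamma)$ is induced from the trivial module of the subalgebra corresponding to $\Sigma_\gamma$. Up to isomorphism it does not depend on the order of the parts of $\gamma$.

A \emph{word of content $\gamma$} is a sequence $w=w_1\cdots w_r$ in which each letter $i$ occurs $\gamma_i$ times. The elements $T_gx_\gamma$, with $g$ of minimal length in $g\Sigma_\gamma$, form a basis of $M(\gamma)$. We identify $T_gx_\gamma$ with the word obtained from $1^{\gamma_1}2^{\gamma_2}\cdots$ by the place permutation $g$. If $w'$ denotes $w$ with places $i$ and $i+1$ exchanged, then (see \cite[Chapter 3]{Mathas})
\begin{equation}\label{action}
T_iw=\begin{cases} qw, & \text{if } w_i=w_{i+1};\\ w', & \text{if } w_i<w_{i+1};\\ qw'+(q-1)w, & \text{if } w_i>w_{i+1}.\end{cases}
\end{equation}

Suppose that $\delta$ is obtained by breaking one part of $\gamma$ into two consecutive parts. Identifying the two corresponding letters turns a word of content $\delta$ into a word of content $\gamma$. We have $x_\gamma=\sum_eT_ex_\delta$, where $e$ runs over the minimal left coset representatives of $\Sigma_\delta$ in $\Sigma_\gamma$. This gives two homomorphisms.

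\begin{itemize}
\item \emph{Splitting} is the inclusion $M(\gamma)\to M(\delta)$. It takes a basis element $T_gx_\gamma$ to $\sum_eT_{ge}x_\delta$. So it takes a word to the sum of all words which yield it when the two letters are identified.
\item \emph{Merging} is the map $M(\delta)\to M(\gamma)$ with $x_\delta\mapsto x_\gamma$. It takes $T_{ge}x_\delta$ to $q^{\len(e)}T_gx_\gamma$. So it identifies the two letters in a word and multiplies by a power of $q$.
\end{itemize}

\subsection{Specht modules and Young modules}\label{quoted}

For a partition $\tau$, the space $y_{\tau'}M(\tau)$ is one dimensional and generates the Specht module $\Sp(\tau)$, see \cite[Section 4]{DJ1}. In a decomposition of $M(\tau)$ into indecomposables, exactly one summand is therefore not killed by $y_{\tau'}$. This is the Young module $Y(\tau)$, and it contains $\Sp(\tau)$. We use the following three results.

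\medskip

\noindent{\bf (A) Young modules} (\cite{DJ3}, \cite[Section 4.4]{qSchur}). The modules $Y(\tau)$ are pairwise non-isomorphic. For a partition $\gamma$, each indecomposable summand of $M(\gamma)$ is isomorphic to some $Y(\tau)$ with $\tau\unrhd\gamma$.

\medskip

\noindent{\bf (B) Blocks} (\cite{DJ2}, \cite[Corollary 5.38]{Mathas}). Let $q=-1$. There is a central idempotent of $H(r)$ which acts on $\Sp(\tau)$ as the identity if $\tau$ has core $\sigma_m$, and as zero otherwise. We call its image on a module the \emph{$\sigma_m$-component}.

\medskip

\noindent{\bf (C) The signed Young's rule.} Let $\gamma$ be a partition and $b\geq 0$. The module induced from the $H(|\gamma|)\otimes H(b)$-module $M(\gamma)\otimes K_\sgn$ has a filtration by Specht modules, in which $\Sp(\tau)$ occurs $\sum_\rho N_{\rho\gamma}$ times for each partition $\tau$ of $|\gamma|+b$. Here $\rho$ runs over the partitions of $|\gamma|$ with $\tau_i-\rho_i\in\{0,1\}$ for all $i$, and $N_{\rho\gamma}$ is the Kostka number. We need only that $N_{\gamma\gamma}=1$, and that $N_{\rho\gamma}=0$ unless $\rho\unrhd\gamma$.

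\medskip

For (C) see \cite[proof of Proposition 5.2]{DR} and the discussion of \cite[Theorem 2.2]{LT}. It also follows from \cite[Section 4, (3)]{DStd} and Pieri's formula. The induced module is self-dual, so it does not matter whether a source uses Specht modules or their duals.

\section{Some Young module multiplicities}

Let $0\leq k\leq s$. By (\ref{action}), the spaces $\Hom_{H(s)}(K,M(s-k,k))$ and $\Hom_{H(s)}(M(s-k,k),K)$ are one dimensional. They are spanned by
$$\iota:1\mapsto\sum_w w\qquad\text{and}\qquad \pi:w\mapsto q^{\inv(w)},$$
where $w$ runs over the words of content $(s-k,k)$, and $\inv(w)$ is the number of pairs $i<j$ with $w_i>w_j$. The composite $\pi\iota$ is multiplication by the Gaussian binomial coefficient
$$\qbin{s}{k}=\sum_wq^{\inv(w)}\in K .$$

\begin{proposition}\label{mult}
Let $\tau$ be a partition of $r$, let $0\leq k\leq s=\tau_1-\tau_2$, and put $\gamma=(\tau_1-k,\tau_2+k,\tau_3,\ldots)$. The multiplicity of $Y(\tau)$ as a direct summand of $M(\gamma)$ is $1$ if $\qbin{s}{k}\neq0$, and $0$ otherwise.
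\end{proposition}

\begin{proof}
Put $y=y_{\tau'}$, and cut each word of length $r$ into consecutive segments of lengths $\tau'_1,\tau'_2,\ldots$. The first $\tau_2$ segments have length at least $2$, and we call them \emph{long}. The other $s$ have length $1$. Hence $y$ commutes with the copy of $H(s)$ acting on the last $s$ places, and $V\mapsto yV$ is an additive functor from $H(r)$-modules to $H(s)$-modules. Let $z$ be the word of length $r-s$ in which every long segment reads $1\,2\,3\cdots$. Then $z1^s$ has content $\tau$.

We claim that there is an isomorphism of $H(s)$-modules
\begin{equation}\label{iso}
M(s-k,k)\to yM(\gamma),\qquad w\mapsto y(zw).
\end{equation}
If places $i$ and $i+1$ lie in the same segment, then $y\in H(r)(T_i-q)$ and so $yT_i=-y$. By (\ref{action}), reordering a segment of a word $\omega$ changes $y\omega$ at most by a sign, and $y\omega=0$ if some segment has a repeated letter. For $\omega$ strictly increasing on each segment, the elements $y\omega$ are non-zero and have disjoint supports, so they form a basis of $yM(\gamma)$. Such an $\omega$ is at least $z1^s$ in every place, and each letter $\geq3$ occurs equally often in the two words. Working down from the largest letter, we see that these letters occupy the same places in both. Each long segment of $\omega$ must then begin with $1\,2$. So these $\omega$ are exactly the words $zw$ with $w$ of content $(s-k,k)$, which proves the claim.

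The case $k=0$ of (\ref{iso}) gives $yY(\tau)=yM(\tau)\cong K$. So if $Y(\tau)$ has multiplicity $n$ in $M(\gamma)$, then $M(s-k,k)$ has a summand $K^{\oplus n}$. Hence $n\leq1$, and $n=1$ forces $\pi\iota\neq0$.

Conversely, suppose that $\pi\iota\neq0$. The composition $(\tau_1-k,k,\tau_2,\tau_3,\ldots)$ refines both $\tau$ and $\gamma$. Splitting and then merging gives homomorphisms
$$\phi:M(\tau)\to M(\gamma),\qquad \psi:M(\gamma)\to M(\tau).$$
The map $\phi$ takes a word to the sum of all words obtained by changing $k$ of its letters $1$ into $2$, each multiplied by a power of $q$. The map $\psi$ does the same with $1$ and $2$ interchanged. Any such change within $z$ creates a repeated letter in a segment, and $y$ kills the resulting word. Writing $q^*$ for unspecified powers of $q$, we get
$$\phi\bigl(y(z1^s)\bigr)=\sum_wq^*\,y(zw),\qquad \psi\bigl(y(zw)\bigr)=q^*\,y(z1^s).$$
Under (\ref{iso}), therefore, $\phi$ and $\psi$ induce non-zero $H(s)$-homomorphisms $K\to M(s-k,k)\to K$. These are non-zero multiples of $\iota$ and $\pi$, so $\psi\phi$ acts on the line $yY(\tau)$ as a non-zero scalar. Thus the composite
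$$Y(\tau)\hookrightarrow M(\tau)\xrightarrow{\ \phi\ }M(\gamma)\xrightarrow{\ \psi\ }M(\tau)\twoheadrightarrow Y(\tau)$$
is not nilpotent. By Fitting's lemma it is invertible, and $Y(\tau)$ is a summand of $M(\gamma)$.
\end{proof}

The theorem is stated in \cite{DG} in terms of the following condition.

\begin{definition}
Let $n\geq0$ and $t$ be integers. For $p=0$, the pair $(n,t)$ is \emph{$p$-special} if $|t|\leq n$ and $t\equiv n\pmod 2$. For $p>0$, let $n_0,n_1,\ldots$ be the base $p$ digits of $n$. The pair is then \emph{$p$-special} if $t=\sum_ip^it_i$ for some integers $t_i$ with $|t_i|\leq n_i$ and $t_i\equiv n_i\pmod2$.
\end{definition}

\begin{lemma}\label{special}
Let $q=-1$, and let $n\geq0$ and $j$ be integers. Then $(n,n-2j)$ is $p$-special if and only if $0\leq j\leq n$ and $\qbin{2n+1}{2j}\neq0$.
\end{lemma}

\begin{proof}
If $ZX=qXZ$, then $\qbin{s}{k}$ is the coefficient of $X^{s-k}Z^k$ in $(X+Z)^s$. For $q=-1$ we have $(X+Z)^{2n+1}=(X^2+Z^2)^n(X+Z)$, with $X^2$ and $Z^2$ central, and so $\qbin{2n+1}{2j}=\binom nj$ in $K$. This settles the case $p=0$. For $p>0$, put $t_i=n_i-2j_i$ in the definition. It then says that $j=\sum_ip^ij_i$ with $0\leq j_i\leq n_i$. By Lucas' theorem, this holds exactly when $0\leq j\leq n$ and $p\nmid\binom nj$.
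\end{proof}

\section{Decompositions of some permutation modules}

From now on $q=-1$. Fix $m\geq2$ and $u,v\geq0$, and put
$$a=m+2u,\qquad b=m-1+2v,\qquad \alpha=(a,b,m-2,\ldots,1).$$
Let $B$ be the $\sigma_m$-component of $M(\alpha)$.

\begin{proposition}\label{young}
We have $B\cong\bigoplus_\mu Y(\sigma_m+2\mu)$, where $\mu=(c,d)$ runs over the partitions with $c+d=u+v$ for which $(c-d,u-v)$ is $p$-special.
\end{proposition}

\begin{proof}
Since $Y(\tau)$ is indecomposable and contains $\Sp(\tau)$, it follows from (A) and (B) that $B$ is the sum of the summands $Y(\tau)$ of $M(\alpha)$ for which $\tau$ has core $\sigma_m$. For such a summand, (A) gives $\tau_1\geq\max(a,b)$ and $\tau_1+\tau_2\geq a+b$, while Lemma \ref{core}(i) gives $\tau_i\geq\alpha_i$ for $i\geq3$. As $|\tau|=|\alpha|$, we must have $\tau_1+\tau_2=a+b$ and $\tau_i=\alpha_i$ for $i\geq3$. Now $\tau_2\equiv m-1\pmod2$ by Lemma \ref{core}(ii). Hence
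$$\tau=\sigma_m+2(c,d),\qquad\text{with } c+d=u+v \text{ and } 0\leq d\leq u\leq c,$$
the last two inequalities coming from $\tau_1\geq\max(a,b)$.

Every $\tau$ of this form has core $\sigma_m$. Put $n=c-d$ and $j=c-u$, so that $n-2j=u-v$, and the condition $d\leq u\leq c$ reads $0\leq j\leq n$. By Proposition \ref{mult}, with $s=2n+1$ and $k=2j$, the module $Y(\tau)$ occurs in $M(\alpha)$ once if $\qbin{2n+1}{2j}\neq0$, and otherwise not at all. Lemma \ref{special} completes the proof.
\end{proof}

\section{Decomposable Specht modules}

We keep the notation of Section 4, and put $\lambda=(a,m-1,\ldots,2,1^{b-m+2})$. This is $\sigma_m$ with $2u$ boxes added to the first row and $2v$ to the first column, so it has core $\sigma_m$.

\begin{proposition}\label{specht}
We have $B\cong\Sp(\lambda)$.
\end{proposition}

\begin{proof}
Put $\gamma=(a,m-2,\ldots,1)$. Since $K=K_\sgn$, moving the part $b$ of $\alpha$ to the end shows that $M(\alpha)$ is isomorphic to the induced module in (C). By (B), the module $B$ is filtered by those factors $\Sp(\tau)$ in (C) for which $\tau$ has core $\sigma_m$.

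Consider such a factor, arising from $\rho\unrhd\gamma$. Then $\rho_1\geq a$, and $\rho_i\geq\tau_i-1\geq m-i$ for all $i$, by Lemma \ref{core}(i). So $\rho$ contains $\gamma$, and hence $\rho=\gamma$. It follows that $\tau_i=m+1-i$ for $2\leq i\leq m$, that $\tau_i\leq1$ for $i>m$, and that $\tau_1\in\{a,a+1\}$. Lemma \ref{core}(ii) gives $\tau_1=a$, and so $\tau=\lambda$. Finally, $\lambda=\gamma+(0,1^b)$ does occur, exactly once, because $N_{\gamma\gamma}=1$.
\end{proof}

Propositions \ref{young} and \ref{specht} together prove the theorem of Donkin and Geranios.

\begin{theorem}\label{main}
Let $K$ be any field, of characteristic $p\geq0$, and let $q=-1$. Suppose that $m\geq2$, $a=m+2u$ and $b=m-1+2v$, for integers $u,v\geq0$. Then
$$\Sp(a,m-1,\ldots,2,1^{b-m+2})\cong\bigoplus_\mu Y(\sigma_m+2\mu),$$
where $\mu=(c,d)$ runs over the partitions with $c+d=u+v$ for which $(c-d,u-v)$ is $p$-special.
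\end{theorem}

By the proof of Lemma \ref{special}, the last condition says that $d\leq u\leq c$ and $\binom{c-d}{c-u}\neq0$ in $K$.

\begin{example}
Take $m=3$ and $u=v=2$. The candidates for $\mu$ are $(2,2)$, $(3,1)$ and $(4,0)$, with binomial coefficients $1$, $2$ and $6$. Thus
$$\Sp(7,2,1^5)\cong\begin{cases}Y(7,6,1), & \text{if } p=2;\\ Y(7,6,1)\oplus Y(9,4,1), & \text{if } p=3;\\ Y(7,6,1)\oplus Y(9,4,1)\oplus Y(11,2,1), & \text{otherwise.}\end{cases}$$
\end{example}

\section{Further Remarks}

The case $m=2$ of Theorem \ref{main} deals with the hooks $(a,1^b)$ with $a$ even and $b$ odd. The hooks with $a=1+2u$ and $b=2v$ are covered by the same proof, with $m=1$, $\alpha=(a,b)$, $\gamma=(a)$ and $\lambda=(a,1^b)$. Only the two appeals to Lemma \ref{core}(ii) need to be replaced. For the first, a two-part partition of $a+b$ with odd second part has core $\sigma_2$. For the second, $(a+1,1^{b-1})$ has core $\sigma_2$ when $b>0$. We obtain
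$$\Sp(1+2u,1^{2v})\cong\bigoplus_\mu Y(\sigma_1+2\mu),$$
with $\mu$ as in Theorem \ref{main}, which is \cite[Proposition 7.1.1(ii)]{DG}. For $p=2$, $u=2$ and $v=1$ this is James' example, $\Sp(5,1,1)\cong Y(5,2)\oplus Y(7)$.

\end{document}
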